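\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Fact}{Fact}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Example}{Example}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Symmetric Liapunov center theorem]
{An elementary proof of the symmetric Liapunov center theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a shooting argument we give a short, finite-dimensional proof of the
symmetric Liapunov center theorem of P\'erez-Chavela, Rybicki and Strzelecki.
Let $U$ be a $C^2$ potential invariant under an orthogonal action of a compact
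Lie group $\Gamma$, and let $\Gamma(q_0)$ be a non-degenerate critical orbit at
which the Hessian has a positive eigenvalue. Then each energy level slightly
above $U(q_0)$ carries a non-stationary periodic solution of
$\ddot q=-\nabla U(q)$ close to $\Gamma(q_0)$, with minimal period close to that
of a prescribed non-resonant linear mode. The isotropy group of $q_0$ may be
arbitrary. The proof rests on the implicit function theorem, conservation of
angular momentum, and the maximum of a function on a sphere.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The Liapunov center theorem tells us when the small oscillations of a linearized
conservative system persist in the nonlinear one. Let $0$ be a non-degenerate
critical point of $U\in C^2(\bR^n,\bR)$, and let $\beta^2$, with $\beta>0$, be an
eigenvalue of $\nabla^2U(0)$ such that none of the numbers $k^2\beta^2$,
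$k=2,3,\ldots$, is an eigenvalue. Then the system
\begin{equation}\label{sys}
\ddot q(t)=-\nabla U(q(t))
\end{equation}
has non-stationary periodic solutions which shrink to $0$ and whose minimal
periods approach $2\pi/\beta$. For a simple eigenvalue the implicit function
theorem is enough. Multiple eigenvalues are usually handled by critical point
theory in a space of loops, see \cite{Berger,MW}.

For first order Hamiltonian systems, Weinstein \cite{W1} and Moser \cite{Moser}
replaced non-resonance by definiteness conditions and estimated the number of
periodic orbits on small energy levels. Bartsch \cite{Bartsch} weakened these
conditions further. Isolated degenerate equilibria were treated by Szulkin
\cite{Szulkin} with Morse theory, and by Dancer and Rybicki \cite{DR} with an
equivariant degree.

If the potential has a continuous symmetry, its critical points come in group
orbits and in general are not isolated. The Weinstein--Moser type theorems of
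\cite{GL,LT,Ortega} then provide solutions which are periodic modulo the group.
P\'erez-Chavela, Rybicki and Strzelecki \cite{PRS} obtained solutions of
\eqref{sys} which are periodic in the usual sense, near a non-degenerate critical
orbit with trivial isotropy group. They detect a bifurcation in a Sobolev space
of loops by means of Izydorek's equivariant Conley index and a computation in an
Euler ring. Their method was extended to isolated orbits of minima in
\cite{PRS2}, to Hamiltonian systems in \cite{Strzelecki}, and to abelian groups
or toral isotropy groups in \cite{KPR}, where the case of arbitrary isotropy is
posed as a question. The simplest proof known to us is due to
Go\l\k{e}biewska, Kowalczyk, Rybicki and Stefaniak \cite{GKRS}, who allow the
isotropy group to be a circle or a finite cyclic group. It avoids the Euler ring
by comparing the cohomology of orbit spaces, but still depends on the
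infinite-dimensional equivariant Conley index and on the formula of \cite{PRS}
for the index of an orbit.

Our aim is to prove the theorem of \cite{PRS} by calculus in $\bR^n$. Throughout,
a compact Lie group $\Gamma$ acts orthogonally on $\bR^n$, the set
$\Omega\subset\bR^n$ is open and invariant, $U\in C^2(\Omega,\bR)$ is invariant,
and $q_0\in\Omega$ is a critical point of $U$ with orbit $\Gamma(q_0)$.

\begin{Theorem}[Symmetric Liapunov center theorem]\label{main}
Suppose that
\begin{enumerate}
\item $\dim\ker\nabla^2U(q_0)=\dim\Gamma(q_0)$,
\item the positive eigenvalues of $\nabla^2U(q_0)$, of any multiplicities, are
$\beta_1^2,\ldots,\beta_m^2$, where $m\geq1$ and $\beta_1>\ldots>\beta_m>0$.
\end{enumerate}
Let $j_0$ be any index such that $\beta_j/\beta_{j_0}\notin\bN$ for all $j<j_0$,
for instance $j_0=1$. Then for every sufficiently small $h>0$ system \eqref{sys}
has a non-stationary periodic solution $q_h$ of energy
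$\frac12\|\dot q_h\|^2+U(q_h)=U(q_0)+h$. Its minimal period $T_h$ satisfies
$\dot q_h(0)=\dot q_h(T_h/2)=0$, and as $h\to0$,
\[
T_h\to\frac{2\pi}{\beta_{j_0}},\qquad
\sup_{t\in\bR}\big(\|q_h(t)-q_0\|+\|\dot q_h(t)\|\big)=O(\sqrt h).
\]
In particular, any open neighborhood of $\Gamma(q_0)$ contains the trajectories
of all the solutions $\gamma q_h$, $\gamma\in\Gamma$, once $h$ is small.
\end{Theorem}

This contains Theorem 1.1 of \cite{PRS}. As in the restatements in
\cite{GKRS,KPR}, the assertion on periods concerns the solutions produced by the
theorem. It cannot hold for all nearby periodic solutions, since for
$U(x,y)=x^2+\frac12y^2$ both $j_0=1$ and $j_0=2$ are allowed.
Theorem \ref{main} adds that the energy can be prescribed and that the solutions
come to rest twice in each period. It also makes no assumption on the isotropy
group, so it answers the question of \cite{KPR} for non-degenerate orbits.

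The idea is to release the particle from rest and to make it stop again, for
then its motion is periodic. Let $E$ be the eigenspace of $\beta_{j_0}^2$ and $F$
the sum of the eigenspaces of the other nonzero eigenvalues. For each unit vector
$e\in E$ we start approximately in the direction $e$, with a given small energy.
We adjust the starting point and the time of flight so that the final velocity
$p$ is orthogonal to $e$ and to $F$. Then we choose $e$ so as to maximize the
action. Maximality controls the remaining directions in $E$, and the vanishing
of the angular momentum controls the directions tangent to $\Gamma(q_0)$.
Together these conditions force $p=0$. No function space, degree or index is
needed, and no center theorem or bifurcation theorem is quoted.

The separate ingredients are classical. Rescaling followed by the implicit
function theorem is the textbook proof for a simple eigenvalue, see \cite{MH}.
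Periodic motions with two rest points are the brake orbits of Seifert
\cite{Seifert}. Reduction to the critical points of an action on a compact
manifold of unperturbed solutions is the method of Weinstein \cite{W1,W2} and
Moser \cite{Moser}, and these papers are the closest to ours in method. That a
first integral makes one closing condition redundant goes back to Poincar\'e; see
\cite{MFGDV} for a systematic use of this fact. What we contribute is a
combination of these ideas in which the symmetry is dealt with by a single
orthogonality relation.

Section \ref{prelim} fixes the notation and recalls standard facts. In Section
\ref{action} we discuss solutions starting from rest and differentiate their
action. Theorem \ref{main} is proved in Section \ref{proof}, and Section
\ref{appl} contains two examples.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{prelim}

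We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the Euclidean scalar product and
norm. Convergence in $C^1$ means uniform convergence of maps together with their
first derivatives.

Let $\fg$ be the Lie algebra of the image of $\Gamma$ in $O(n)$. It consists of
skew-symmetric matrices, and $T_{q_0}\Gamma(q_0)=\{\xi q_0:\xi\in\fg\}$. Since
$\nabla U$ vanishes on $\Gamma(q_0)$, this tangent space lies in the kernel of
the Hessian. Thus assumption (1) of Theorem \ref{main} says that
\begin{equation}\label{kernel}
\ker\nabla^2U(q_0)=\{\xi q_0:\xi\in\fg\}.
\end{equation}
Differentiating $U(\exp(\theta\xi)q)=U(q)$ at $\theta=0$ gives
$\la\nabla U(q),\xi q\ra=0$. So along a solution of \eqref{sys} we have
$\frac{d}{dt}\la\dot q,\xi q\ra=-\la\nabla U(q),\xi q\ra+\la\dot q,\xi\dot q\ra=0$,
which is the conservation of angular momentum. In particular,
\begin{equation}\label{momentum}
\dot q(0)=0\quad\Longrightarrow\quad
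\la\dot q(t),\xi q(t)\ra=0\ \text{ for all $t$ and all }\xi\in\fg.
\end{equation}

Next we recall how solutions depend on initial data and parameters. The
following fact is the usual differentiability theorem, combined with the
continuous dependence theorem applied to the system and to its variational
equation, see \cite[Chapter V]{Hartman}.

\begin{Fact}\label{ode}
Let $V_r(x)$ be a real function on an open subset of $\bR\times\bR^n$, of class
$C^2$ in $x$, with $\nabla V_r(x)$ and $\nabla^2V_r(x)$ continuous in $(r,x)$.
Let $x_r(t,a)$ be the maximal solution of $\ddot x=-\nabla V_r(x)$, $x(0)=a$,
$\dot x(0)=0$. Then it is defined on an open set of triples $(r,t,a)$. On this set
$x_r$, $\dot x_r$ and their first derivatives with respect to $(t,a)$ are
continuous in $(r,t,a)$, and $\partial_a\dot x_r=\partial_t\partial_ax_r$.
\end{Fact}

We shall apply the implicit function theorem uniformly over a sphere. For
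completeness we include the standard argument.

\begin{Lemma}\label{ift}
Let $S$ be the unit sphere of a Euclidean space, and let $\cO$ be an open
neighborhood of a point $z_0$ in a Euclidean space $Z$. Suppose that the $C^1$
maps $G_r:S\times\cO\to Z$ converge in $C^1$, as $r\to0$, to a map
$(e,z)\mapsto g(z)$ such that $g(z_0)=0$ and $J=g'(z_0)$ is invertible. Then for
small $r$ there are $C^1$ maps $z_r:S\to\cO$ with $G_r(e,z_r(e))=0$, and $z_r$
converges in $C^1$ to the constant $z_0$.
\end{Lemma}

\begin{proof}
Take a closed ball $B\subset\cO$, with center $z_0$ and radius $\delta>0$, on
which $\|I-J^{-1}g'\|\leq\frac14$. For small $r$ and all $e$, the map
$z\mapsto z-J^{-1}G_r(e,z)$ has derivative of norm at most $\frac12$ on $B$ and
moves $z_0$ by less than $\delta/2$. It is therefore a contraction of $B$. Its
unique fixed point $z_r(e)$ satisfies
$\|z_r(e)-z_0\|\leq2\|J^{-1}G_r(e,z_0)\|$, which tends to $0$ uniformly in $e$.
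Moreover $\|(\partial_zG_r)^{-1}\|\leq2\|J^{-1}\|$ on $S\times B$. By uniqueness
and the local implicit function theorem, $z_r$ is $C^1$ and
$dz_r=-(\partial_zG_r)^{-1}\partial_eG_r$, which also tends to $0$ uniformly.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The action of solutions starting from rest}\label{action}

In this section $V$ is any $C^2$ function on an open subset of $\bR^n$, and
$x(t)=x(t,a)$ is the maximal solution of $\ddot x=-\nabla V(x)$ with $x(0)=a$ and
$\dot x(0)=0$. Conservation of energy reads $\frac12\|\dot x\|^2+V(x)=V(a)$. Both
lemmas below are classical.

\begin{Lemma}\label{brake}
If $\dot x(\tau)=0$ for some $\tau>0$, then $x$ is defined on $\bR$, even, and
$2\tau$-periodic.
\end{Lemma}

\begin{proof}
The solutions $x(-t)$ and $x(2\tau-t)$ have the same Cauchy data as $x(t)$ at
$t=0$ and at $t=\tau$, respectively, so both coincide with it. Hence the interval
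of existence is symmetric about $0$ and about $\tau$, and so equals $\bR$.
Finally, $x(t+2\tau)=x(-t)=x(t)$.
\end{proof}

\begin{Lemma}\label{variation}
Let $S$ be a manifold, and let $a:S\to\bR^n$ and $\tau:S\to(0,\infty)$ be $C^1$
maps such that $V(a)$ equals a constant $c$ and $x(\cdot,a)$ exists on
$[0,\tau]$. Define on $S$ the final position, the final velocity and the action by
\[
b=x(\tau,a),\qquad p=\dot x(\tau,a),\qquad
W=\int_0^{\tau}\Big(\tfrac12\|\dot x(t,a)\|^2-V(x(t,a))+c\Big)\,dt.
\]
Then $W$ is of class $C^1$ and $dW=\la p,db\ra$.
\end{Lemma}

\begin{proof}
Put $y(t)=\partial_ax(t,a)\,da$, so that $db=p\,d\tau+y(\tau)$. By conservation
of energy the integrand equals $\|p\|^2$ at $t=\tau$. By Fact \ref{ode}, $W$ is
$C^1$ and we may differentiate under the integral sign. Using
$-\nabla V(x)=\ddot x$ and $\dot x(0)=0$, we get
\[
dW=\|p\|^2d\tau+\int_0^\tau\big(\la\dot x,\dot y\ra+\la\ddot x,y\ra\big)\,dt
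=\|p\|^2d\tau+\la p,y(\tau)\ra=\la p,db\ra.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the symmetric Liapunov center theorem}\label{proof}

Put $\beta=\beta_{j_0}$ and $A=\beta^{-2}\nabla^2U(q_0)$. For $r\neq0$ the
substitution
\begin{equation}\label{scale}
q(t)=q_0+r\,x(\beta t)
\end{equation}
turns \eqref{sys} into $\ddot x=-\nabla V_r(x)$, where
\[
V_r(x)=\frac{U(q_0+rx)-U(q_0)}{\beta^2r^2}.
\]
Set also $V_0(x)=\frac12\la Ax,x\ra$. We consider these functions for
$\|rx\|<\rho$, where the ball of radius $\rho$ about $q_0$ lies in $\Omega$. For
all $r$, including $r=0$, we have
\[
V_r(0)=0,\qquad\nabla V_r(0)=0,\qquad
\nabla^2V_r(x)=\beta^{-2}\nabla^2U(q_0+rx).
\]
So $\nabla^2V_r(x)$ is continuous in $(r,x)$, and by integration so are
$\nabla V_r(x)$ and $V_r(x)$. Let $x_r(t,a)$ be the solution starting from rest at
$a$. For $r=0$ the equation is linear, and $x_0(t,a)$ exists for all $(t,a)$.
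Therefore Fact \ref{ode} gives
\begin{equation}\label{conv}
V_r\to V_0,\quad x_r\to x_0,\quad \dot x_r\to\dot x_0
\qquad\text{in $C^1$ on bounded sets, as }r\to0.
\end{equation}

Split $\bR^n$ into orthogonal $A$-invariant subspaces
\[
\bR^n=K\oplus E\oplus F,\qquad K=\ker A,\qquad E=\ker(A-I)\neq\{0\}.
\]
Let $S$ be the unit sphere of $E$ and $P$ the orthogonal projection onto $F$.
For $e\in S$, $s\in\bR$ and $f\in F$ we have
\begin{equation}\label{linear}
x_0(t,se+f)=(s\cos t)\,e+C(t)f.
\end{equation}
Here $C(t):F\to F$ multiplies an eigenvector of $A$ by $\cos\omega t$ if its
eigenvalue is $\omega^2$, and by $\cosh\omega t$ if its eigenvalue is
$-\omega^2$, where $\omega>0$. In the first case $\omega=\beta_j/\beta$ with
$j\neq j_0$. This is not an integer: by assumption if $j<j_0$, and because
$0<\omega<1$ if $j>j_0$. Hence the eigenvalues $-\omega\sin\omega\pi$ and
$\omega\sinh\omega\pi$ of $\dot C(\pi)$ are all nonzero, and $\dot C(\pi)$ is
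invertible.

The following lemma attaches a trial trajectory to each direction $e\in S$.

\begin{Lemma}\label{shoot}
For small $r>0$ there are $C^1$ maps $a_r:S\to\bR^n$ and
$\tau_r:S\to(0,\infty)$ such that, with $b_r=x_r(\tau_r,a_r)$ and
$p_r=\dot x_r(\tau_r,a_r)$,
\begin{equation}\label{constraints}
V_r(a_r(e))=\tfrac12,\qquad\la p_r(e),e\ra=0,\qquad Pp_r(e)=0
\qquad\text{for all }e\in S.
\end{equation}
Moreover, as $r\to0$,
\begin{equation}\label{limits}
a_r(e)\to e,\qquad\tau_r(e)\to\pi,\qquad b_r(e)\to-e
\qquad\text{in $C^1$ on }S.
\end{equation}
\end{Lemma}

\begin{proof}
Let $Z=\bR\times\bR\times F$, and let $\cO\subset Z$ be the open unit ball about
$z_0=(1,\pi,0)$. For $e\in S$ and $z=(s,\tau,f)\in\cO$ put $a=se+f$ and
\[
G_r(e,z)=\Big(V_r(a)-\tfrac12,\ \la\dot x_r(\tau,a),e\ra,\
P\dot x_r(\tau,a)\Big)\in Z.
\]
By \eqref{conv} and \eqref{linear}, $G_r$ converges in $C^1$ to
\[
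g(s,\tau,f)=\Big(\tfrac12\big(s^2+\la Af,f\ra-1\big),\ -s\sin\tau,\
\dot C(\tau)f\Big).
\]
This map does not depend on $e$, it vanishes at $z_0$, and
$g'(z_0)=\operatorname{diag}(1,1,\dot C(\pi))$ is invertible. Lemma \ref{ift}
provides $z_r=(s_r,\tau_r,f_r)$, and we put $a_r(e)=s_r(e)e+f_r(e)$. This gives
\eqref{constraints} and the first two limits in \eqref{limits}. The third follows
from them by \eqref{conv} and the chain rule, since $x_0(\pi,e)=-e$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Let $W_r:S\to\bR$ be the action which Lemma \ref{variation} associates with
$V_r$, $a_r$, $\tau_r$ and $c=\frac12$. Choose a point $e_r$ at which $W_r$
attains its maximum on the compact set $S$. Then
\begin{equation}\label{critical}
\la p_r(e_r),\,db_r(e_r)v\ra=0\qquad\text{for all }v\in E\text{ with }v\perp e_r.
\end{equation}
(If $\dim E=1$, then $S$ has two points and this condition is empty.) Also,
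applying \eqref{momentum} to the solution \eqref{scale} with
$x=x_r(\cdot,a_r(e_r))$, at time $\tau_r(e_r)/\beta$, we obtain
\begin{equation}\label{noether}
\la p_r(e_r),\,\xi(q_0+r\,b_r(e_r))\ra=0\qquad\text{for all }\xi\in\fg.
\end{equation}

We claim that $p_r(e_r)=0$ for all small $r>0$. Otherwise there is a sequence
$r\to0$ along which $p_r(e_r)\neq0$. Passing to a subsequence, we may assume that
\[
e_r\to e\in S,\qquad u_r:=\frac{p_r(e_r)}{\|p_r(e_r)\|}\to u,\qquad\|u\|=1.
\]
We pass to the limit in the orthogonality relations.
\begin{itemize}
\item By \eqref{constraints}, $u\perp e$ and $u\perp F$.
\item Let $v\in E$, $v\perp e$. The vectors $v_r=v-\la v,e_r\ra e_r\in E$ are
orthogonal to $e_r$ and tend to $v$. By \eqref{limits}, $db_r(e_r)v_r\to-v$, so
\eqref{critical} gives $u\perp v$.
\item By \eqref{noether} and the boundedness of $b_r$, we have $u\perp\xi q_0$
for all $\xi\in\fg$. By \eqref{kernel} this means that $u\perp K$.
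\end{itemize}
Thus the unit vector $u$ is orthogonal to $K\oplus E\oplus F=\bR^n$. This
contradiction proves the claim.

Write $\tau=\tau_r(e_r)$ and $x(t)=x_r(t,a_r(e_r))$. By the claim and Lemma
\ref{brake}, $x$ is even and $2\tau$-periodic. By \eqref{conv}, \eqref{linear}
and \eqref{limits}, as $r\to0$,
\begin{equation}\label{shape}
\tau\to\pi,\qquad
\max_{|t|\leq\tau}\big(\|x(t)-(\cos t)e_r\|+\|\dot x(t)+(\sin t)e_r\|\big)\to0.
\end{equation}
Consequently, for small $r$,
\[
\la x(t),e_r\ra<\tfrac12<\la x(0),e_r\ra\qquad\text{for all }t\in[\tau/2,\tau].
\]
So $x$ is not constant and has no period in $[\tau/2,\tau]$. Every number
$2\tau/k$ with $k=2,3,\ldots$ has an integer multiple in this interval. Hence the
minimal period of $x$ is $2\tau$.

Given a small $h>0$, take $r=\sqrt{2h}/\beta$ and put
$q_h(t)=q_0+r\,x(\beta t)$. This is a non-stationary periodic solution of
\eqref{sys}, and its energy is $U(q_0)+\beta^2r^2V_r(a_r(e_r))=U(q_0)+h$. Its
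minimal period is $T_h=2\tau/\beta$, and its velocity vanishes at $0$ and at
$T_h/2$. The limit of $T_h$ and the bound $O(\sqrt h)$ follow from \eqref{shape}.
The last assertion of the theorem holds because $\Gamma(q_0)$ is compact and
$\|\gamma q_h(t)-\gamma q_0\|=\|q_h(t)-q_0\|$.
\end{proof}

\begin{Remark}
If the eigenvalue $\beta_{j_0}^2$ is simple, we may take $e_r$ independent of
$r$. The fixed point in Lemma \ref{ift} then depends continuously on $r$, and the
solutions $q_h$ form a continuous curve. For a multiple eigenvalue the maximum
point may jump as $r$ varies, and we make no claim of connectedness. Connected
sets of solutions are not part of Theorem 1.1 of \cite{PRS}. They are discussed,
by means of an equivariant degree, in Remark 4.1 of that paper; see also
\cite{Strzelecki}.
\end{Remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications}\label{appl}

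The first example has a double eigenvalue and, in higher dimensions, a
non-abelian isotropy group. The second shows that the symmetry cannot be
dispensed with.

\begin{Example}
Consider three unit masses at distinct points $u_1,u_2,u_3\in\bR^d$, $d\geq2$,
with $u_1+u_2+u_3=0$, so that $n=2d$. Let $\Gamma=O(d)$ and
\[
U=\sum_{i<j}\varphi(\|u_i-u_j\|),
\]
where $\varphi\in C^2((0,\infty),\bR)$, $\varphi'(\ell)=0$ and
$\kappa=\varphi''(\ell)>0$ for some $\ell>0$. The Lennard-Jones interaction is of
this kind; compare \cite{PRS2} for the planar problem. An equilateral triangle
$q_0$ of side $\ell$ is a critical point with isotropy group $O(d-2)$, so
$\dim\Gamma(q_0)=2d-3$. If $g_{ij}$ is the gradient of $\|u_i-u_j\|$ at $q_0$,
then $\nabla^2U(q_0)=\kappa\sum_{i<j}g_{ij}g_{ij}^T$. The Gram matrix of the three
vectors $g_{ij}$ has diagonal entries $2$ and off-diagonal entries $\frac12$, so
its eigenvalues are $3,\frac32,\frac32$. Thus the Hessian has a kernel of
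dimension $2d-3$, and $\beta_1^2=3\kappa$, $\beta_2^2=\frac32\kappa$. Since
$\beta_1/\beta_2=\sqrt2$, Theorem \ref{main} applies with $j_0=1$ and with
$j_0=2$. Each energy level slightly above $3\varphi(\ell)$ therefore carries two
brake orbits near $q_0$, with minimal periods close to $2\pi/\beta_1$ and
$2\pi/\beta_2$.
\end{Example}

\begin{Example}
Let $U(x,y)=\frac12y^2\exp x$ on $\bR^2$. The critical points form the line
$y=0$. At each of them the Hessian has one positive eigenvalue, and its kernel is
tangent to this line. However, $\ddot x=-\frac12y^2\exp x$. Integrating over a
period shows that a periodic solution has $y\equiv0$, and then $x$ is constant.
So the group orbit in Theorem \ref{main} cannot be replaced by an arbitrary
non-degenerate manifold of critical points. The step of the proof which is lost
is relation \eqref{noether}.
\end{Example}

\end{document}
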